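# The cokernel of the Witt vector Frobenius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis and Kedlaya gave criteria for surjectivity of the Frobenius $F$ on the $p$-typical Witt vectors $W(R)$. We show that, for every ring $R$, the map $F$ is surjective if and only if every Witt vector is a Teichmüller element modulo $p$. This answers a question of theirs. We compute the cokernel of $F$ for every Witt-perfect ring. The formula recovers their spherical completeness criterion for $p$-torsion-free rings and for reduced rings; we show that for general rings that criterion is false. Finally, we prove an infinite-length counterpart of almost purity: the cokernel satisfies Galois codescent, and surjectivity ascends along all $G$-Galois extensions exactly when $G$ is a $p$-group.

## 1. Introduction

Fix a prime $p$. Rings are commutative and unital. Write $W=W(R)$, let $[R]\subset W$ be the set of Teichmüller elements, and put
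$$Q(R)=W(R)/F\,W(R).$$
Since $FV=p$, this is an $\mathbb F_p$-vector space. Following [DK1], define a decreasing chain of ideals by
$$I_0=R,\qquad I_{n+1}=\{r\in R: r^p\in pI_n\}.$$
Put $I_\infty=\bigcap I_n$ and $\widehat R=\varprojlim R/I_n$. We write $\widehat R/R$ for the cokernel of $R\to\widehat R$; it equals $\varprojlim^1 I_n$.

### Previous results

The main theorem of Davis and Kedlaya [DK1, Theorem 3.2, Corollary 3.3] compares a list of conditions on $R$. We keep their labels for four of them.

- **(i)** $F:W\to W$ is surjective.
- **(ii)** $F$ is surjective at every finite length. Such rings are called *Witt-perfect*.
- **(iii)** $W=[R]+pW$.
- **(xii)** $R\to\widehat R$ is surjective. This is a form of spherical completeness.

They prove that (ii) is equivalent to the following condition, which we use throughout:

**(WP)** Every $r\in R$ is a $p$-th power modulo $p$, and every $pr$ is a $p$-th power modulo $p^2$.

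At infinite length they give two criteria.

1. Condition (i) is equivalent to (iii) together with $[R]\subset FW$.
2. Condition (i) is asserted to be equivalent to (ii) together with (xii).

They leave open the relation between (iii) and (xii) [DK1, Remark 3.5].

Condition (ii) passes to integral closures in finite étale extensions of $R[1/p]$, when $R$ is $p$-torsion-free and integrally closed in $R[1/p]$. This is part of the almost purity theorem of Faltings, Kedlaya–Liu and Scholze, in the form given in [DK1], [DK2] and [NS].

Two later results concern infinite length. Bhatt, Morrow and Scholze show that $A_{\inf}\to W(\mathcal O_K)$ is almost surjective for a perfectoid field $K$ of characteristic zero containing all $p$-power roots of unity, and surjective if $K$ is spherically complete [BMS, Lemma 3.23]. The work of Drinfeld and of Bhatt and Lurie interprets $Q(R)$ as the flat cohomology group $H^1(R,\mathbb G_a^\sharp)$ for $p$-nilpotent $R$ [Dr], [BL]. To my knowledge, the criteria of [DK1] have not been improved, and there is no ascent theorem for (i).

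### New results

The first result removes the extra hypothesis from criterion 1 and also weakens (iii).

**Theorem A.** *For any ring $R$, the following are equivalent.*

1. *$F:W\to W$ is surjective.*
2. *$W=[R]+pW$.*
3. *$V^kW\subset [R]+pW$ for some $k\ge0$.*

Let $D$ be the largest ideal of $R$ such that $x^p\in pD$ for all $x\in D$, and put $M=R/D$. If $R$ is Witt-perfect, we will see that the rule
$$v(x)^p\equiv -px \pmod{pD}$$
defines an additive operator $v$ on $M$.

**Theorem B.** *For every Witt-perfect ring $R$ there is a natural isomorphism*
$$Q(R)\cong{\varprojlim}^1\big(M\xleftarrow{v}M\xleftarrow{v}\cdots\big)=\operatorname{Ext}^1_{\mathbb F_p[v]}\big(\mathbb F_p[v^{\pm1}],M\big).$$
*There is also a natural exact sequence*
$$0\to I_\infty/D\to{\varprojlim}^1\ker(v^n)\to Q(R)\to\widehat R/R\to0,$$
*where the kernels form a tower under $v$. If $R[p]\cap I_k\subset D$ for some $k$, then $Q(R)\cong\widehat R/R$. This applies when $R$ is $p$-torsion-free or reduced.*

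Thus an arbitrary ring satisfies (i) if and only if it is Witt-perfect and this Ext group vanishes. Condition (xii) detects only the quotient $\widehat R/R$, and that is not enough.

**Theorem C.** *For every $p$ there is a ring satisfying (ii) and (xii) but not (i).*

So criterion 2 is false in the generality stated in [DK1], and Theorem B replaces it. Theorems A–C also settle [DK1, Remark 3.5]: condition (iii) implies (xii), and the converse fails even for Witt-perfect rings.

**Theorem D.** *Let $R$ be Witt-perfect, $p$-torsion-free, and integrally closed in $R[1/p]$. Let $G$ be a finite group, and let $S$ be the integral closure of $R$ in a $G$-Galois extension of $R[1/p]$.*

1. *The trace induces an isomorphism $Q(S)_G\cong Q(R)$, where the subscript denotes coinvariants. In particular, (i) descends from $S$ to $R$.*
2. *If $G$ is a $p$-group, then (i) ascends from $R$ to $S$.*
3. *For every finite group $G$ that is not a $p$-group, there is such a pair in which $R$ is a complete valuation ring satisfying (i), while $S$ does not satisfy (i).*

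### Sources of ideas

The operator $U$ below is a variant of the modified Verschiebung used for sheared Witt vectors, a construction of Drinfeld and Lau following Zink; see [BMV] and [HL]. Sequence (4) is an elementary form of the identification $\mathbb G_a/\mathbb G_a^\sharp\simeq W/p$ in the work of Drinfeld and Bhatt–Lurie. Theorem C was suggested by the gap, for modules with torsion, between completeness and the vanishing of such Ext groups; see [Ps].

## 2. Teichmüller elements modulo $p$

We index Witt components by $0,1,2,\dots$. Writing $y=[y_0]+Vy'$ gives $Fy=[y_0^p]+py'$. Hence
$$FW=\{[r^p]:r\in R\}+pW\ \subset\ [R]+pW. \tag{1}$$

Define $u\in W(\mathbb Z)$ by $V(u)=p+[-p]$, and define an additive map $U:W\to W$ by $U(x)=V(ux)$. Since each $V^nW$ is an ideal, we have $U(V^nW)\subset V^{n+1}W$. The projection formula gives
$$U[r^p]=V(u)[r]=p[r]+[-pr]. \tag{2}$$

**Lemma 2.1.** *The element $u$ is a unit modulo $pW(\mathbb Z)$.*

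*Proof.* The $n$-th ghost component of $u-1$ is $\pm p^{p^{n+1}-1}$. So that of $(u-1)^2$ is $pg_n$, where $g_n=p^{2p^{n+1}-3}$. Since $2p^{n+1}-3\ge n+1$, we have $g_n\equiv g_{n+1}\equiv 0\pmod{p^{n+1}}$. By Dwork's lemma, $(g_n)$ is the ghost vector of an element of $W(\mathbb Z)$. Thus $(u-1)^2\in pW(\mathbb Z)$. ∎

**Lemma 2.2.** *For any ring $R$ and any $x\in W$, if $Ux\in[R]+pW$, then $x\in FW$.*

*Proof.* Write $Ux=[r]+py$ and $y=[y_0]+Vy'$. Comparing zeroth components gives $r=-py_0$. By (2),
$$V(ux)=[-py_0]+p[y_0]+V(py')=V\big(u[y_0^p]+py'\big).$$
Cancel $V$ and apply Lemma 2.1 to get $x\equiv[y_0^p]\pmod{pW}$. Now use (1). ∎

**Proof of Theorem A.** By (1), statement 1 implies statement 2, which trivially implies statement 3. Assume statement 3 and let $x\in W$. Then $U^{k+1}x\in V^kW\subset[R]+pW$. Applying Lemma 2.2 and (1) a total of $k+1$ times gives $x\in FW$. ∎

## 3. The cokernel

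We use Joyal's coordinates [Jo]. Let $\delta$ be the natural operation on $W$ with $Fy=y^p+p\delta(y)$. Sending $y$ to the sequence of zeroth components of $y,\delta y,\delta^2y,\dots$ is a natural bijection $W(R)\to R^{\mathbb N}$. It preserves $0$ and the zeroth component. Since $F$ commutes with $\delta$, in these coordinates
$$F\big((y_i)_{i\ge0}\big)=(y_i^p+py_{i+1})_{i\ge0}. \tag{3}$$

Call an ideal $\mathfrak a$ *stable* if $x^p\in p\mathfrak a$ for all $x\in\mathfrak a$. Since $(x+y)^p-x^p-y^p\in pxyR$, stability can be checked on generators. So the sum $D$ of all stable ideals is stable. The ideal $pR$ is stable, so $pR\subset D$. By induction, $D\subset I_n$ for all $n$.

**Lemma 3.1.** *For any ring $R$ and any $x,y\in R$:*

- *(a) $x\equiv y\pmod D$ if and only if $x^p\equiv y^p\pmod{pD}$.*
- *(b) $I_1^2\subset D$.*
- *(c) If $x\equiv y\pmod{pD}$, then $[x]\equiv[y]\pmod{pW}$.*
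- *(d) $[x^p]\in pW$ if and only if $x\in D$.*

*Proof.* (a) Put $z=x-y$, so that $x^p-y^p\in z^p+pzR$. If $z\in D$, this lies in $pD$. Conversely, if $x^p-y^p\in pD$, then $z^p\in p(D+zR)$. Thus $D+zR$ is stable, and $z\in D$.

(b) If $x,y\in I_1$, then $(xy)^p\in p^2R\subset pD$. Apply (a).

For (c) and (d), note that given $y_0\in D$ and $a_0,a_1,\ldots\in pD$, we can recursively choose $y_{i+1}\in D$ with $y_i^p+py_{i+1}=a_i$.

(c) The vector $[x]-[y]$ vanishes in $W(R/pD)$, so its Joyal coordinates $a_i$ lie in $pD$. The recursion with $y_0=0$ and formula (3) show that it lies in $FVW=pW$.

(d) We have $F[x]\in FVW$ if and only if $x$ is the zeroth component of an element of $\ker F$. By (3), this means that there is a sequence with $y_0=x$ and $y_i^p+py_{i+1}=0$ for all $i$. Such a sequence generates a stable ideal, so $x\in D$. Conversely, if $x\in D$, the recursion produces such a sequence. ∎

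Now let $R$ be Witt-perfect. For $x\in R$, condition (WP) gives $y$ with $y^p\equiv-px\pmod{pD}$. By (a), the class $v(x)$ of $y$ in $M=R/D$ is uniquely determined by the class of $x$.

If $y,y'$ are chosen in this way for $x,x'$, then $y,y'\in I_1$. By (b),
$$(y+y')^p-y^p-y'^p\in pyy'R\subset pD.$$
Hence $v$ is additive. The definition of $I_{n+1}$ and the inclusion $D\subset I_n$ give $v(I_n/D)=I_{n+1}/D$. Therefore
$$v^nM=I_n/D.$$

**Proof of Theorem B.** Put $\Lambda=W/pW$. The map $F$ induces a ring homomorphism $R=W/VW\to\Lambda$, given by $r\mapsto[r^p]$. By Lemma 3.1(d) and (1), we obtain an exact sequence
$$0\to M\xrightarrow{\ \theta\ }\Lambda\to Q(R)\to0. \tag{4}$$
By (2) and Lemma 3.1(c), in $\Lambda$ we have
$$U\theta(x)=[-px]=\theta(vx).$$
So (4) is a sequence of groups with an operator: $v$ on $M$, and $U$ on $\Lambda$ and $Q(R)$.

*The operator $U$ is bijective on $Q(R)$.* Injectivity follows from Lemma 2.2 and (1). For surjectivity, (WP) gives $W=FW+VW$, and Lemma 2.1 gives $VW\subset UW+pW$.

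For a group $N$ with an operator $T$, define
$$\partial_N:N^{\mathbb N}\to N^{\mathbb N},\qquad (x_i)\mapsto(x_i-Tx_{i+1}).$$
Its kernel is $\varprojlim(N,T)$ and its cokernel is $\varprojlim^1(N,T)$.

*The map $\partial_\Lambda$ is bijective.* Since $W$ is complete and separated for the filtration $V^nW$, the map $\partial_W$ has the inverse $(a_i)\mapsto\big(\sum_{j\ge0}U^ja_{i+j}\big)_i$. Hence it also induces an automorphism of $W^{\mathbb N}/p=\Lambda^{\mathbb N}$.

The snake lemma applied to (4) now gives
$$\ker\partial_M=0,\qquad \operatorname{coker}\partial_M\cong\ker\partial_{Q(R)}\cong Q(R).$$
The last isomorphism is projection to the zeroth term, and uses the bijectivity of $U$ on $Q(R)$. Explicitly, the class of $(a_i)$ corresponds to the class of $\sum_iU^i[a_i^p]$. The telescope resolution of $\mathbb F_p[v^{\pm1}]$ identifies $\operatorname{coker}\partial_M$ with the stated Ext group.

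Next, the maps $v^n:M\to v^nM$ give a short exact sequence of towers
$$0\to(\ker v^n,\,v)\to(M,\,v)\to(I_n/D,\,\subset)\to0.$$
We have $\varprojlim(M,v)=0$, $\varprojlim I_n/D=I_\infty/D$, and $\varprojlim^1I_n/D=\widehat R/R$. The six-term sequence for $\varprojlim$ is therefore the asserted sequence.

Suppose that $R[p]\cap I_k\subset D$. If $x\in I_k$ and $v(x)=0$, then $px=pd$ for some $d\in D$. So $x-d\in R[p]\cap I_k$, and $x\in D$. Thus $v$ is injective on $v^kM$, and $\ker v^n=\ker v^k$ for all $n\ge k$. The $k$-fold transition maps in the tower of kernels are then zero, so its $\varprojlim^1$ vanishes.

If $R$ is $p$-torsion-free, take $k=0$. If $R$ is reduced, take $k=1$: the conditions $px=0$ and $x^p\in pR$ imply $x^{p+1}=0$. ∎

**Corollary 3.2.** *If $R/pR$ is countable, then (i) holds if and only if $R$ is Witt-perfect and $I_n=I_{n+1}$ for some $n$.*

*Proof.* A tower of countable abelian groups has vanishing $\varprojlim^1$ if and only if it is Mittag-Leffler [Gr]. For $(M,v)$, this says that the chain $v^nM=I_n/D$ stabilizes. ∎

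## 4. Proof of Theorem C

In this section and the next, valuations are normalized by $\operatorname{val}(p)=1$, and
$$c=\frac1{p-1},\qquad c_n=c-cp^{-n}.$$
Thus $c_0=0$, $c_n\in\mathbb Z[1/p]$, $c_n<c\le1$, and $pc_{n+1}=1+c_n$.

### The ring

Let $O$ be the valuation ring $\mathbb Z_{(p)}[p^{1/p^\infty}]$. Each $x\in O$ is uniquely a finite sum $\sum m_zp^z$ with $z\in\mathbb Z[1/p]\cap[0,1)$ and $m_z\in\mathbb Z_{(p)}$. We have $\operatorname{val}x=\min_z(z+\operatorname{val}m_z)$. Put
$$\operatorname{supp}x=\{z:m_z\ne0\}+\mathbb Z\subset\mathbb R.$$
The support of a sum lies in the union of the supports. The support of a product lies in the sum of the supports.

Call a family $(Z_n)_{n\ge1}$ of subsets of $\mathbb R$ *admissible* if for every $\gamma\in\mathbb R$ there is $\eta>0$ such that
$$Z_n\cap(\gamma-\eta p^{-n},\ \gamma+\eta)\subset\{\gamma\}\quad\text{for all }n. \tag{5}$$
Admissibility is preserved by taking subsets, finite unions and translates, and by scaling by $1/p$. A constant family of closed discrete sets is admissible.

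**Lemma 4.1.** *If $(Z_n)$ and $(Z_n')$ are admissible families of $\mathbb Z$-periodic sets, then $(Z_n+Z'_n)$ is admissible.*

*Proof.* Suppose that (5) fails at $\gamma$ for every $\eta$. For each $k\ge1$ choose $n_k$, $z_k\in Z_{n_k}$ and $z'_k\in Z'_{n_k}$ with
$$z_k+z'_k\in(\gamma-p^{-n_k}/k,\ \gamma+1/k)\setminus\{\gamma\}.$$
By periodicity we may assume $z_k\in[0,1]$. Along a subsequence, $z_k\to\alpha$ and $z'_k\to\gamma-\alpha$.

Choose one $\eta$ that works for $(Z_n)$ at $\alpha$ and for $(Z'_n)$ at $\gamma-\alpha$. For large $k$ in the subsequence, each of $z_k,z'_k$ either equals its limit or lies at least $\eta p^{-n_k}$ below it. Their sum therefore equals $\gamma$ or is at most $\gamma-\eta p^{-n_k}$. This is a contradiction once $1/k<\eta$. ∎

It follows that
$$A=\Big\{a\in\prod_{n\ge1}O:\ (\operatorname{supp}a_n)_n\text{ is admissible}\Big\}$$
is a ring. It contains the diagonal copy of $O$ and the ideal $\bigoplus_nO$. For $0\le z\in\mathbb Z[1/p]$, an element of $A$ lies in $p^zA$ as soon as all its coordinates lie in $p^zO$. Define
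$$J=\bigoplus_{n\ge1}p^{pc_n}O,\qquad R=A/J.$$

### The ring $R$ satisfies (ii)

Let $a\in A$, with $a_n=\sum m_{n,z}p^z$. Put $b_n=\sum m_{n,z}p^{z/p}$. Then $\operatorname{supp}b_n\subset\frac1p\operatorname{supp}a_n$, so $b\in A$. We have $b^p\equiv a\pmod{pA}$, and hence $(p^{1/p}b)^p\equiv pa\pmod{p^2A}$. So (WP) holds for $A$, and therefore for $R$.

### The ring $R$ satisfies (xii)

We claim that the preimage of $I_j(R)$ in $A$ is
$$\tilde I_j=\{a\in A:\operatorname{val}a_n\ge c_{\min(j,n)}\text{ for all }n\}.$$
This is clear for $j=0$. The induction step follows from the equality
$$p\tilde I_j+J=\{b\in A:\operatorname{val}b_n\ge pc_{\min(j+1,n)}\text{ for all }n\}.$$
Here the inclusion $\subset$ is immediate. For $\supset$, the coordinates $n\le j$ of $b$ form an element of $J$, and the remaining coordinates form an element of $p^{1+c_j}A\subset p\tilde I_j$.

For $x=\sum m_zp^z\in O$, put $\tau_j(x)=\sum_{z<c_j}d_zp^z$, where $d_z\in\{0,\dots,p-1\}$ is the residue of $m_z$. Then $\tau_j(x)\equiv x\pmod{p^{c_j}}$, and $\tau_j(x)$ depends only on $x$ modulo $p^{c_j}$.

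Let $r^{(j)}\in A$ satisfy $r^{(j+1)}-r^{(j)}\in\tilde I_j$ for all $j\ge 0$. Put $a_n=\tau_n(r^{(n)}_n)$. Then
$$\operatorname{val}(a_n-r_n^{(j)})\ge c_{\min(j,n)}\quad\text{for all }j,n.$$
So it suffices to prove that $a\in A$.

Let $E_n\subset[0,c_n)$ be the finite set of exponents occurring in $a_n$. We check (5) for $(E_n)$.

- If $\gamma\ge c$, take $\eta=c$.
- If $\gamma<c$, choose $j$ with $\gamma<c_j$. For $n\ge j$ we have $\tau_j(a_n)=\tau_j(r_n^{(j)})$, so $E_n\cap[0,c_j)\subset\operatorname{supp}r_n^{(j)}$. Since $r^{(j)}\in A$ and the finitely many remaining $E_n$ are finite, a small $\eta$ works.

Only finitely many integer translates of $[0,1]$ meet a bounded interval. Hence $(E_n+\mathbb Z)$ is admissible too, and $a\in A$.

### The ring $R$ does not satisfy (i)

Put $t_m=\sum_{i=1}^m(-1)^ip^{c_i}\in O$, with $t_0=0$. Since
$$t_{m+1}=-p^{1/p}\sum_{i=0}^m(-1)^ip^{c_i/p},$$
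we have $t_{m+1}^p+pt_m\equiv-p\pmod{p^2}$.

**Lemma 4.2.** *Let $y,y'\in O$ satisfy $y^p+py'\equiv-p\pmod{p^{pc_{m+1}}}$ and $y'\equiv t_m\pmod{p^{c_m}}$. Then $y\equiv t_{m+1}\pmod{p^{c_{m+1}}}$.*

*Proof.* As $pc_{m+1}=1+c_m<2$, we have $\operatorname{val}(y^p-t_{m+1}^p)\ge pc_{m+1}$. Put $z=y-t_{m+1}$, so that $y^p-t_{m+1}^p\in z^p+pzO$. Suppose $\operatorname{val}z<c_{m+1}$. Then $\operatorname{val}z<c$, so $p\operatorname{val}z<1+\operatorname{val}z$. Hence $\operatorname{val}(y^p-t_{m+1}^p)=p\operatorname{val}z<pc_{m+1}$, a contradiction. ∎

Suppose that $F$ is surjective on $W(R)$. By (3), there are $y_0,y_1,\ldots\in A$ with
$$e_i:=y_i^p+py_{i+1}+p\in J\quad\text{for all }i.$$
Take $\eta$ as in (5) for the supports of $y_0$ at $\gamma=c$. Choose $k\ge0$ with $cp^{-k}<\eta$. Since $J$ is a direct sum, there is $n$ such that the $n$-th coordinates of $e_0,\dots,e_k$ vanish. Put $N=n+k+1$. We claim that
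$$y_{N-m,n}\equiv t_m\pmod{p^{c_m}}\qquad(0\le m\le N).$$

The case $m=0$ is trivial. By Lemma 4.2, the step from $m$ to $m+1$ requires only $e_{N-m-1,n}\in p^{pc_{m+1}}O$. If $m<n$, this holds because $e_{N-m-1}\in J$. If $m\ge n$, then $N-m-1\le k$, so this coordinate is zero. This proves the claim.

For $m=N$, the claim shows that $p^{c_{N-1}}$ occurs in $y_{0,n}$. But
$$c_{N-1}=c-cp^{-n-k}\in(c-\eta p^{-n},\,c),$$
contradicting (5). This proves Theorem C. ∎

**Remark 4.3.** The proof of criterion 2 in [DK1] uses the equalities $\bigcap pI_n=pI_\infty$ and $I_\infty=\{r:r^p\in pI_\infty\}$. Both hold when $R$ is $p$-torsion-free, and both fail here. The element $r=(p^{c_n})_n$ lies in $I_\infty$, so $r^p\in\bigcap pI_n$. However, $r^p\notin pI_\infty$, because $pc_n<1+c_n$ for every $n$.

## 5. Galois extensions

We use almost purity in the following form.

**Almost purity** ([DK2, Theorem 2.9]; see also [NS]). *Let $R$ be Witt-perfect, $p$-torsion-free and integrally closed in $R[1/p]$. Let $S$ be its integral closure in a finite étale extension of $R[1/p]$. Then $S$ is Witt-perfect. Moreover, if $t\in R$ is nilpotent modulo $p$, then multiplication by $t$ on $S$ factors through a finite free $R$-module, and $t$ kills the cokernel of the trace pairing map $S\to\operatorname{Hom}_R(S,R)$.*

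### Proof of Theorem D, parts 1 and 2

**Step 1: $Q$ as a right exact functor.** The recursion in the proof of Lemma 3.1 shows that $\ker(W(R)\to W(R/p^2))\subset pW(R)$. So $Q(R)=Q(R/p^2)$, and likewise for $S$. We may therefore invert $1+pR$ and assume that $p$ lies in the Jacobson radical of $R$.

By (WP), choose $\pi_n\in R$ with
$$\pi_1^p\equiv p\pmod{p^2},\qquad \pi_{n+1}^p\equiv\pi_n\pmod p.$$
Then $\pi_1^p$ is a unit multiple of $p$. Inductively, $\pi_n$ lies in the Jacobson radical and $p\in\pi_n^2R$, so $\pi_{n+1}^p$ is a unit multiple of $\pi_n$.

Put $\varpi_n=\pi_1\cdots\pi_n$ and $\varpi_0=1$. Then $\varpi_{n+1}^p$ is a unit multiple of $p\varpi_n$. Since $R$ and $S$ are integrally closed in $R[1/p]$ and $S[1/p]$, induction gives
$$I_n(R)=\varpi_nR,\qquad I_n(S)=\varpi_nS.$$

For an $R$-module $N$, define
$$\Phi(N)=\operatorname{coker}\big(N^{\mathbb N}\to N^{\mathbb N},\ (x_n)\mapsto(x_n-\pi_{n+1}x_{n+1})\big).$$
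Both $R$ and $S$ are Witt-perfect and $p$-torsion-free. Theorem B therefore gives
$$Q(R)\cong{\varprojlim}^1\varpi_nR\cong\Phi(R),\qquad Q(S)\cong\Phi(S), \tag{6}$$
and the second isomorphism is $G$-equivariant.

The functor $\Phi$ is additive and right exact. If every $\pi_n$ kills $N$, the map defining $\Phi(N)$ is the identity. By the snake lemma, $\Phi$ turns any map whose kernel and cokernel are killed by every $\pi_n$ into an isomorphism.

**Step 2: every $\pi_n$ lies in the ideal $\operatorname{Tr}(S)$.** Let $t=\pi_m$. By almost purity, there are finitely many $x_i,y_i\in S$ with
$$t^2s=\sum_i\operatorname{Tr}(x_is)\,y_i\quad\text{for all }s\in S.$$
The polynomial $P(T)=\prod_{g\in G}\sum_iT_i\,g(y_i)$ has coefficients in $S^G=R$ and no constant term. Substituting $T_i=\operatorname{Tr}(x_i)$ gives $t^{2|G|}\in\operatorname{Tr}(S)$. If $p^{m-n}\ge2|G|$, this element divides $\pi_n$.

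**Step 3: codescent.** The ideal $\operatorname{Tr}(S)$ kills the cokernel of $\operatorname{Tr}:S_G\to R$. It also kills the kernel. Indeed, if $\operatorname{Tr}x=0$ and $s\in S$, then in $S_G$ we have
$$\operatorname{Tr}(s)x=\sum_g g(s)x=\sum_g s\,g^{-1}(x)=0.$$
By Steps 1 and 2,
$$Q(S)_G\cong\Phi(S)_G=\Phi(S_G)\xrightarrow{\ \sim\ }\Phi(R)\cong Q(R).$$
This proves part 1.

If $Q(R)=0$, then $Q(S)=\mathfrak aQ(S)$, where $\mathfrak a$ is the augmentation ideal of $\mathbb F_p[G]$. When $G$ is a $p$-group, $\mathfrak a$ is nilpotent, so $Q(S)=0$. This proves part 2. ∎

### Proof of Theorem D, part 3

Let $\Omega$ be the $p$-adic Mal'cev–Neumann field with residue field $\overline{\mathbb F}_p$ and value group $\mathbb Q$ [Po]. It is complete. Its elements have unique expansions $\sum_z\omega(a_z)p^z$ with well-ordered support $s(x)=\{z:a_z\neq0\}$, where $\omega$ is the Teichmüller lift. Its construction gives the following facts.

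- We have $s(x\pm y)\subset(s(x)\cup s(y))+\mathbb Z_{\ge0}$ and $s(xy)\subset s(x)+s(y)+\mathbb Z_{\ge0}$.
- We have $\operatorname{val}(x-y)\ge\gamma$ if and only if the digits of $x$ and $y$ agree below $\gamma$.
- The digits identify $\mathcal O_\Omega/p$ with the Hahn series ring $\overline{\mathbb F}_p[[t^{\mathbb Q_{\ge0}}]]/(t)$.

Put $\Gamma=c\,\mathbb Z[1/p]$, and define
$$K=\{x\in\Omega:\text{ the closure of }s(x)\text{ in }\mathbb R\text{ lies in }\Gamma\}.$$
A sum of two closed subsets of $\mathbb R$ that are bounded below is closed. Hence $K$ is a ring. It is closed in $\Omega$, by the second fact. It contains all monomials $\omega(a)p^z$ with $z\in\Gamma$, so geometric series show that it is a field. Its value group is $\Gamma$, and it contains all roots of unity of order prime to $p$.

*The ring $\mathcal O_K$ satisfies (i).* The element $\sum\omega(a_z)p^z\in\mathcal O_K$ is congruent modulo $p$ to the $p$-th power of $\sum\omega(a_z^{1/p})p^{z/p}\in\mathcal O_K$. Also $p^{1/p}\in K$. So (WP) holds.

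We have $I_n=\{\operatorname{val}\ge c_n\}$. Given $r_n\in\mathcal O_K$ with $r_{n+1}\equiv r_n\pmod{I_n}$, let $r$ have the same digits as $r_n$ below $c_n$ for each $n$, and zero digits from $c$ onward. Its support is well ordered, and the closure lies in $\Gamma\cup\{c\}=\Gamma$. So $r\in\mathcal O_K$, and (xii) holds. Theorem B gives (i).

Now let $\ell\ne p$ be a prime dividing $|G|$. Put $\beta=c/\ell$ and $L=K(p^\beta)$. The class of $\beta$ in $\mathbb Q/\Gamma$ has order $\ell$. So $L/K$ is cyclic of degree $\ell$, and
$$\operatorname{val}\Big(\sum_{i=0}^{\ell-1}b_ip^{i\beta}\Big)=\min_i(\operatorname{val}b_i+i\beta)\qquad(b_i\in K). \tag{7}$$

*The ring $\mathcal O_L$ does not satisfy (i).* Choose positive $z_j\in\Gamma$ increasing strictly to $c-\beta$. The finite sums
$$r_n=p^\beta\sum_{j:\ z_j+\beta<c_n}p^{z_j}$$
satisfy $r_{n+1}\equiv r_n\pmod{I_n(\mathcal O_L)}$.

Suppose that $r=\sum b_ip^{i\beta}$ satisfies $r\equiv r_n\pmod{I_n(\mathcal O_L)}$ for all $n$. By (7), the support of $b_1$ contains every $z_j$. Its closure then contains $c-\beta\notin\Gamma$, contradicting $b_1\in K$. So (xii) fails for $\mathcal O_L$, and by Theorem B so does (i).

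Finally, embed $H=\operatorname{Gal}(L/K)$ in $G$. The induced algebra $\operatorname{Ind}_H^GL\cong L^{[G:H]}$ is $G$-Galois over $K$. The integral closure of $R=\mathcal O_K$ in it is $S=\mathcal O_L^{[G:H]}$, which does not satisfy (i). ∎

This example works by enlarging the value group. For Galois extensions of henselian fields of rank one, that is the only way ascent can fail.

**Corollary 5.1.** *Let $K$ be a henselian valued field of rank one and mixed characteristic $(0,p)$, and suppose $F$ is surjective on $W(\mathcal O_K)$. Let $L/K$ be a finite extension whose Galois closure $L'$ has the same value group as $K$. Then $F$ is surjective on $W(\mathcal O_L)$. In particular, if the value group of $K$ is divisible, this holds for every finite extension.*

*Proof.* The valuation rings of all finite extensions of $K$ are Witt-perfect by almost purity. Since $L'/K$ has ramification index one, its inertia group equals its wild inertia group, which is a $p$-group. Let $T$ be the inertia field. Then $\mathcal O_T$ is finite free over $\mathcal O_K$, so (6) gives
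$$Q(\mathcal O_T)\cong Q(\mathcal O_K)^{[T:K]}=0.$$
Part 2 of Theorem D, applied to $L'/T$, gives $Q(\mathcal O_{L'})=0$. Part 1, applied to $L'/L$, gives $Q(\mathcal O_L)=0$. ∎
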